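\documentclass[notitlepage,leqno,10pt]{article}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\proof}[1]{\par\smallskip\noindent{\bf Proof#1.}}
\newcommand{\qed}{\penalty 500\hfill$\square$\par\medskip}

\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{rem}[lem]{Remark}

\title{A scalar proof of the regularity of extremal solutions\\ for the Liouville system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

This note gives a short proof of the regularity theorem of L.~Dupaigne, A.~Farina and B.~Sirakov \cite{dfs} for the system
\begin{equation}\label{liouville}
\left\{
\begin{aligned}
-\Delta u&=\mu e^v&\qquad\text{in $\Omega$,}\\
-\Delta v&=\lambda e^u&\qquad\text{in $\Omega$,}\\
u&=v=0&\qquad\text{on $\partial\Omega$.}
\end{aligned}
\right.
\end{equation}
Here $\Omega\subset\R^N$ is a bounded domain with smooth boundary and $\lambda,\mu>0$. M.~Montenegro \cite{m} proved that a curve $\Upsilon$ separates the parameters for which \eqref{liouville} has a classical solution from those for which it has none. He associated with each point of $\Upsilon$ a weak solution, the extremal solution, whose definition is recalled below.

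\begin{thm}[\cite{dfs}]\label{main}
If $1\le N\le 9$, then for every $(\lambda^*,\mu^*)\in\Upsilon$ the extremal solution $(u^*,v^*)$ of \eqref{liouville} belongs to $C^\infty(\overline\Omega)^2$.
\end{thm}

\begin{rem}
The case $\lambda^*=\mu^*$ is due to M.~G.~Crandall and P.~H.~Rabinowitz \cite{cr}. C.~Cowan \cite{c1} extended their computation to $(N-2)/8<\lambda^*/\mu^*<8/(N-2)$. The proof in \cite{dfs} removes this restriction by means of a stability inequality with weight $\sqrt{\lambda\mu}\,e^{(u+v)/2}$, a preliminary bound on $\int e^{u+v}$, and two coupled integral estimates, one for each component. The same scheme is used in \cite{ac,f} for other nonlinearities and operators. J.~D\'avila and O.~Goubet \cite{dg} also obtained the theorem, along with partial regularity for $N\ge10$.
\end{rem}

We show that the scalar computation of \cite{cr} is enough for all parameters, provided it is applied to the equation with the smaller right-hand side. Neither the preliminary bound nor the coupled estimates are then needed, and the eigenvalue problem for the linearized system plays no role.

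Fix $(\lambda^*,\mu^*)\in\Upsilon$. We take from \cite{m} only the construction of the extremal solution. For $0<s<1$, the system with parameters $(\lambda,\mu)=(s\lambda^*,s\mu^*)$ has a minimal solution $(u_s,v_s)\in C^2(\overline\Omega)^2$. Both components are nonnegative and nondecreasing in $s$, and $(u^*,v^*)$ is their pointwise limit as $s\uparrow1$. Exchanging the two equations if necessary, we assume that $\lambda^*\ge\mu^*$.

The first observation is that the two right-hand sides are ordered.

\begin{lem}\label{order}
If $\lambda\ge\mu$, every solution $(u,v)\in C^2(\overline\Omega)^2$ of \eqref{liouville} satisfies
\begin{equation}\label{comparison}
\mu e^v\le\lambda e^u\qquad\text{in $\overline\Omega$.}
\end{equation}
\end{lem}

\proof{}
The claim is that $v-u\le\log(\lambda/\mu)$, so it suffices to check it at a point $x_0$ where $v-u$ attains its maximum over $\overline\Omega$. If $x_0\in\partial\Omega$, then \eqref{comparison} at $x_0$ reads $\mu\le\lambda$. If $x_0\in\Omega$, then $\lambda e^u-\mu e^v=-\Delta(v-u)\ge0$ at $x_0$.
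\qed

\begin{rem}
Inequality \eqref{comparison} is an exponential analogue of the pointwise comparison for the Lane--Emden system in Ph.~Souplet's paper \cite{s}. A version of the latter was applied to extremal solutions by C.~Cowan \cite{c2} and H.~Hajlaoui \cite{h}. We claim no novelty for \eqref{comparison} itself; our point is that it reduces Theorem~\ref{main} to a scalar estimate.
\end{rem}

The ordering yields a stability inequality whose weight is exactly $-\Delta u$.

\begin{lem}\label{hardy}
Let $0<s<1$, $(\lambda,\mu)=(s\lambda^*,s\mu^*)$ and $(u,v)=(u_s,v_s)$. Then
\begin{equation}\label{stability}
\int_\Omega\mu e^v\varphi^2\;dx\le\int_\Omega|\nabla\varphi|^2\;dx\qquad\text{for all $\varphi\in H^1_0(\Omega)$.}
\end{equation}
\end{lem}

\proof{}
Choose $r\in(s,1)$ and set $h=(u_r-u)+(v_r-v)$. Both terms of this sum are nonnegative. Using in turn $r>s$, the convexity of the exponential and \eqref{comparison}, we get
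\begin{align*}
-\Delta h&>\mu\,(e^{v_r}-e^v)+\lambda\,(e^{u_r}-e^u)\\
&\ge\mu e^v(v_r-v)+\lambda e^u(u_r-u)\;\ge\;\mu e^vh.
\end{align*}
In particular $\Delta h<0$, so $h$ has no interior minimum and is therefore positive in $\Omega$. For $\varphi\in C^1_c(\Omega)$, testing with $\varphi^2/h$ gives
$$
\int_\Omega\mu e^v\varphi^2\;dx
\le\int_\Omega\nabla h\cdot\nabla\Big(\frac{\varphi^2}{h}\Big)\;dx
=\int_\Omega|\nabla\varphi|^2\;dx-\int_\Omega\Big|\nabla\varphi-\frac{\varphi}{h}\nabla h\Big|^2\;dx.
$$
Since $e^v$ is bounded, \eqref{stability} follows by density.
\qed

\begin{rem}
Testing with $\varphi^2/h$ is the classical Picone argument, used in both \cite{c1} and \cite{dfs}. Obtaining supersolutions from the monotonicity of the minimal branch is also standard, see e.g.\ \cite[Section 3]{f}. Step~1 below is the computation of \cite{cr}, arranged as in \cite{c1}. The latter paper applies it to the other component $v$, with a stability inequality of weight $\frac{\mu}{\lambda}(-\Delta v)$. The factor $\mu/\lambda$ causes the restriction on the parameters there, and it is absent from \eqref{stability}.
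\end{rem}

We turn to the proof of Theorem~\ref{main}.

\medskip
\noindent{\bf Step 1. An $L^p$ bound for $\Delta u_s$.}
Fix $t\in(7/4,2)$ and let $p=2t+1$, so that $p>9/2\ge N/2$. In the notation of Lemma~\ref{hardy}, put
$$
W=\mu e^v=-\Delta u\qquad\text{and}\qquad z=e^{tu}.
$$
Note that $z=1$ on $\partial\Omega$. Taking $\varphi=z-1$ in \eqref{stability} and integrating by parts, we find
\begin{align*}
\int_\Omega W(z-1)^2\;dx&\le t^2\int_\Omega z^2|\nabla u|^2\;dx\\
&=\frac t2\int_\Omega\nabla u\cdot\nabla(z^2-1)\;dx=\frac t2\int_\Omega W(z^2-1)\;dx.
\end{align*}
Expand the square, discard the multiples of $\int_\Omega W$, which have the favorable sign, and apply the Cauchy--Schwarz inequality:
$$
(2-t)\int_\Omega Wz^2\;dx\le4\int_\Omega Wz\;dx
\le4\Big(\int_\Omega Wz^2\;dx\Big)^{1/2}\Big(\int_\Omega W\;dx\Big)^{1/2}.
$$
Thus $\int_\Omega Wz^2\le K^2\int_\Omega W$, where $K=4/(2-t)$. By \eqref{comparison}, $W^{2t}\le\lambda^{2t}z^2$. Together with H\"older's inequality, this gives
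$$
\|W\|_{L^p}^{2t+1}\le\lambda^{2t}\int_\Omega Wz^2\;dx
\le K^2\lambda^{2t}\int_\Omega W\;dx
\le K^2\lambda^{2t}\,|\Omega|^{2t/p}\,\|W\|_{L^p}.
$$
Since $\lambda\le\lambda^*$, we conclude that
\begin{equation}\label{lp}
\|\Delta u_s\|_{L^p(\Omega)}\le K^{1/t}\,\lambda^*\,|\Omega|^{1/p}\qquad\text{for all $0<s<1$.}
\end{equation}

\medskip
\noindent{\bf Step 2. Conclusion.}
Recall that $\|w\|_{W^{2,q}(\Omega)}\le C(\Omega,q)\|\Delta w\|_{L^q(\Omega)}$ for $1<q<\infty$ and all $w\in C^2(\overline\Omega)$ vanishing on $\partial\Omega$, see \cite[Lemma 9.17]{gt}. As $p>N/2$, the space $W^{2,p}(\Omega)$ embeds in $L^\infty(\Omega)$. So \eqref{lp} bounds $u_s$ in $L^\infty(\Omega)$ independently of $s$. The same is true of $v_s$, because $0\le v_s\le u_s+\log(\lambda^*/\mu^*)$ by \eqref{comparison}.

Both right-hand sides of \eqref{liouville} are now uniformly bounded. Hence $(u_s,v_s)$ is bounded in $W^{2,q}(\Omega)^2$ for every finite $q$, and then in $C^k(\overline\Omega)^2$ for every $k$ by Schauder theory \cite[Chapter 6]{gt}. Its limit $(u^*,v^*)$ is therefore smooth up to the boundary and solves \eqref{liouville} classically with parameters $(\lambda^*,\mu^*)$.
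\qed

\end{document}
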